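\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Rmin}{\mathsf{R}_{\min}}
\newcommand{\veps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\blam}{\bm{\lambda}}
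\newcommand{\T}{\mathsf{T}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\var}{\mathsf{Var}}
\DeclareMathOperator{\cov}{\mathsf{Cov}}

\begin{document}
\title{A Short Proof of the Exact Second-Order Asymptotics for the Gaussian Gray--Wyner Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhou and Yu recently determined the second-order rate region of the Gray--Wyner problem for a bivariate Gaussian source under quadratic distortion, at every boundary rate tuple with positive common rate. We give a short, self-contained proof of their theorem. Both directions follow from one identity between Gaussian densities, which expresses the optimality conditions of a log-determinant program. For achievability, a single i.i.d.\ common codebook and the central limit theorem replace the covering of covariance shells. For the converse, we observe that dual feasibility in the program is exactly the hypothesis of Gaussian hypercontractivity. The argument does not distinguish between the four boundary regimes, and it includes zero private rates and zero supporting weights.
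\end{abstract}

\section{Introduction}

Shannon's rate-distortion theorem~\cite{shannon} gives the smallest rate at which a memoryless source can be reproduced within a prescribed distortion as the blocklength $n$ grows. When a fixed excess-distortion probability is tolerated, the optimal rate differs from this limit by a term of order $n^{-1/2}$. Ingber and Kochman~\cite{ik} and Kostina and Verd\'u~\cite{kv} identified this term.

Gray and Wyner~\cite{gw} introduced a network in which two correlated sources are described to two receivers through one common message and two private messages. For finite alphabets, its second-order region is due to Watanabe~\cite{watanabe} in the lossless case and to Zhou, Tan and Motani~\cite{ztm} in the lossy case. For a bivariate Gaussian source under quadratic distortion, the first-order region is known in closed form~\cite{chen,yu} (see also~\cite{sg}), and Liu, Courtade, Cuff and Verd\'u~\cite{liu} proved a second-order converse.

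Zhou and Yu~\cite[Theorem~6]{zy} established the exact Gaussian second-order region. They quantize the empirical covariance of the source, design a codebook for each resulting shell, and show that it covers every point of the shell. Their converse specializes the bound of~\cite{liu} when both supporting weights are positive, and the bound of~\cite{kv} otherwise. According to~\cite{zy}, the first version of~\cite{cao} stated a similar result without a detailed proof; a later version takes the coding theorem from~\cite{zy}. We know of no other proof.

\subsection{Main Contributions}

We prove the theorem of Zhou and Yu in full, with three simplifications.

First, the common codebook need not depend on the empirical covariance. Given the source block, the two residual energies of a codeword drawn from the optimal test channel have nondegenerate Gaussian fluctuations of order $\sqrt n$. The encoder can therefore require them to lie in any prescribed window on that scale, at a cost of $\log n$ nats. This removes the covariance shells, the net arguments, the estimates that must hold uniformly over shells, and the Taylor expansion of the rate function.

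Second, the converse follows directly from Nelson's inequality, applied to the residual of the same test channel. We include the short proof of that inequality and import no converse theorem.

Third, we never solve the first-order optimization problem. Besides its optimality conditions, we need only the fact that both coordinates of the common codeword have positive variance. This fact gives both the nondegeneracy above and the differentiability of the rate function. The classification of boundary tuples and the calculations in each regime are then unnecessary.

\subsection{Other Related Works}

Several ingredients come from earlier work. From~\cite{zy} we keep the log-determinant program, the layered code with a Gaussian common codeword and private descriptions of the residuals, the change of measure to the posterior, and the computation of the dispersion from a singular Lagrange multiplier. The program itself appears in the work of Xiao and Luo~\cite{xl} on individual distortion constraints.

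Analyzing a fixed random codebook through a limit theorem conditional on the source is the method behind the refined lossy asymptotic equipartition property~\cite{yz,kont,kv}. We apply a coarse form of it to two constraints at once. Our density identity is an instance of the usual relation between information density and tilted information~\cite{csiszar,kv}.

Applying a Brascamp--Lieb-type inequality to decoding sets is the method of Liu et al.~\cite{liu}. Yu~\cite{yu} combined hypercontractivity with an auxiliary measure to obtain the first-order region, and our converse can be read as a one-shot form of that idea. The inequality is due to Nelson~\cite{nelson}, its matrix formulation appears in~\cite{cdp}, and the proof we give is Neveu's~\cite{neveu}.

\subsection{Organization for the Rest of the Paper}

Section~\ref{sec:formulation} sets up the problem. Section~\ref{sec:main} derives the density identity and states the theorem. Sections~\ref{sec:ach} and~\ref{sec:converse} prove achievability and the converse, and Section~\ref{sec:conclusion} concludes. Four supporting lemmas are proved in the appendices.

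\subsection*{Notation}

Logarithms are natural, and $j$ ranges over $\{1,2\}$ unless stated otherwise. A block $\bx^n\in\R^{2\times n}$ has columns $\bx_1,\ldots,\bx_n$ and rows $x_1^n,x_2^n$. For symmetric matrices, $\preceq$ is the semidefinite order, $|A|$ is the determinant, and $\ip{A}{B}=\tr(AB)$. For $A\succ0$, the density of $\calN(0,A)$ is $\varphi_A$. The standard Gaussian tail function is $\Q$. We use the convention $0^0=1$.

\section{Problem Formulation and Existing Results}
\label{sec:formulation}

\subsection{System Model and Definitions}

Let $\Sigma\succ0$ be a $2\times2$ matrix with $\Sigma_{12}>0$, and fix distortion levels $D_j\in(0,\Sigma_{jj})$. The columns of the source block $\bX^n$ are independent copies of $\bX\sim\calN(0,\Sigma)$.

\begin{definition}
An $(n,M_0,M_1,M_2)$-code maps $\bX^n$ to three messages $m_j\in\{1,\ldots,M_j\}$, $j=0,1,2$. For $j=1,2$, decoder $j$ maps $(m_0,m_j)$ to a reconstruction $\hat X_j^n\in\R^n$. The joint excess-distortion probability $\veps_n$ is the probability of the event
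\begin{equation}
\mathcal E_n:=\big\{\norm{X_1^n-\hat X_1^n}^2>nD_1\ \text{ or }\ \norm{X_2^n-\hat X_2^n}^2>nD_2\big\}.
\end{equation}
\end{definition}

\begin{definition}
A tuple $(R_0,R_1,R_2)$ is first-order achievable if some sequence of codes has $\veps_n\to0$ and $\limsup_n n^{-1}\log M_j\le R_j$ for $j=0,1,2$. The rate region $\calR$ is the closed convex hull of these tuples. For $R_1,R_2\ge0$, the minimum common rate is
\begin{equation}
\Rmin(\Sigma,R_1,R_2):=\inf\{R_0:(R_0,R_1,R_2)\in\calR\}.
\end{equation}
\end{definition}

\subsection{Existing First-Order Asymptotics}

Yu~\cite{yu} expressed the minimum common rate as
\begin{equation}\label{eq:yu}
\Rmin(\Sigma,R_1,R_2)=\Upsilon_\rho\Big(\big[\tfrac12\log\tfrac{\Sigma_{11}}{D_1}-R_1\big]^+,\big[\tfrac12\log\tfrac{\Sigma_{22}}{D_2}-R_2\big]^+\Big),
\end{equation}
where $\rho$ is the correlation coefficient and $\Upsilon_\rho$ is an explicit function with four branches. We use~\eqref{eq:yu} only to compare our notation with that of~\cite{zy}, and work with a variational form instead. Put $a_j:=D_je^{2R_j}$ and
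\begin{equation}\label{eq:program}
F(\Sigma,R_1,R_2):=\min\Big\{\frac12\log\frac{|\Sigma|}{|N|}:\ 0\prec N\preceq\Sigma,\ N_{11}\le a_1,\ N_{22}\le a_2\Big\}.
\end{equation}
The minimum is attained, because the determinant has a positive maximum on the compact set obtained by allowing $N\succeq0$.

\begin{lemma}\label{lem:first}
For all $R_1,R_2\ge0$, we have $\Rmin(\Sigma,R_1,R_2)=F(\Sigma,R_1,R_2)$.
\end{lemma}

This known fact follows from the bounds of Sections~\ref{sec:ach} and~\ref{sec:converse}, whose proofs do not use it. Appendix~\ref{app:first} gives the deduction.

\subsection{Definitions of Second-Order Asymptotics}

A tuple $\br=(R_0,R_1,R_2)\in\calR$ is a \emph{boundary rate tuple} if decreasing any one coordinate takes it out of $\calR$. Such a tuple satisfies $R_0=\Rmin(\Sigma,R_1,R_2)$.

\begin{definition}
For a boundary rate tuple $\br$ and $\veps\in(0,1)$, the second-order region $\mathcal L(\br,D_1,D_2,\veps)$ is the closure of the set of $(L_0,L_1,L_2)\in\R^3$ for which some sequence of codes satisfies $\limsup_n\veps_n\le\veps$ and
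\begin{equation}\label{eq:rates}
\limsup_{n\to\infty}\frac{\log M_j-nR_j}{\sqrt n}\le L_j,\qquad j=0,1,2.
\end{equation}
\end{definition}

\section{Second-Order Asymptotics}
\label{sec:main}

\subsection{Preliminaries}

Fix $R_1,R_2\ge0$ such that $R_0:=F(\Sigma,R_1,R_2)>0$. Let $N$ attain the minimum in~\eqref{eq:program}, and put $K:=\Sigma-N\succeq0$. Since $R_0>0$, we have $K\neq0$. The next lemma, proved in Appendix~\ref{app:kkt}, contains all that we need about the program.

\begin{lemma}\label{lem:kkt}
There are $\Lambda\succeq0$ and $\blam=(\lambda_1,\lambda_2)\in[0,\infty)^2$ such that the following hold with $\Theta:=\diag(\lambda_1/N_{11},\lambda_2/N_{22})$.
\begin{enumerate}[(i)]
\item $N^{-1}=\Lambda+\Theta$ and $\Lambda K=0$. If $\lambda_j>0$, then $N_{jj}=a_j$.
\item $K_{11}>0$ and $K_{22}>0$.
\item $F$ is differentiable at $(\Sigma,R_1,R_2)$, with $\partial F/\partial R_j=-\lambda_j$ and $\nabla_\Sigma F=\bg:=\frac12(\Sigma^{-1}-\Lambda)$.
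\item The eigenvalues of $2\bg\Sigma$ are $1$ and $\lambda_1+\lambda_2-1$.
\end{enumerate}
\end{lemma}

As in~\cite{zy}, define the tilted information density and its sum over the block by
\begin{equation}
\jmath(\bx):=R_0+\bx^\T\bg\bx-\tr(\bg\Sigma),\qquad J_n:=\sum_{i=1}^n\jmath(\bX_i).
\end{equation}
Then $\E[\jmath(\bX)]=R_0$. The variance formula for a Gaussian quadratic form and Lemma~\ref{lem:kkt}(iv) give
\begin{equation}\label{eq:V}
V:=\var[\jmath(\bX)]=2\tr[(\bg\Sigma)^2]=\frac{1+(\lambda_1+\lambda_2-1)^2}{2}.
\end{equation}
By the central limit theorem, for every $t\in\R$,
\begin{equation}\label{eq:clt}
\Pr\{J_n>nR_0+\sqrt n\,t\}\longrightarrow\Q(t/\sqrt V).
\end{equation}

Both coding bounds rest on the following identity. Define
\begin{equation}
\bu(\bz):=\frac12\Big(\frac{z_1^2}{N_{11}}-1,\ \frac{z_2^2}{N_{22}}-1\Big),\qquad \bz\in\R^2.
\end{equation}

\begin{lemma}\label{lem:identity}
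For every $\bx\in\R^2$ and every $\bw$ in the range of $K$,
\begin{equation}\label{eq:identity}
\log\frac{\varphi_N(\bx-\bw)}{\varphi_\Sigma(\bx)}=\jmath(\bx)-\ip{\blam}{\bu(\bx-\bw)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\bz=\bx-\bw$. Lemma~\ref{lem:kkt}(i) gives $\Lambda\bw=0$, so $\bz^\T N^{-1}\bz=\bx^\T\Lambda\bx+\bz^\T\Theta\bz$. The left side of~\eqref{eq:identity} is therefore $R_0+\bx^\T\bg\bx-\frac12\bz^\T\Theta\bz$. This equals the right side because $\tr(\bg\Sigma)=(\lambda_1+\lambda_2)/2$ by Lemma~\ref{lem:kkt}(iv).
\end{proof}

\subsection{Main Results and Discussions}

\begin{theorem}[{Zhou and Yu~\cite[Theorem~6]{zy}}]\label{thm:main}
Let $\br=(R_0,R_1,R_2)$ be a boundary rate tuple with $R_0>0$. Then $\Rmin$ is differentiable at $(\Sigma,R_1,R_2)$, with one-sided derivatives at a zero private rate. Put $\lambda_j=-\partial\Rmin/\partial R_j$, $\bg=\nabla_\Sigma\Rmin$ and $V=\var[\bX^\T\bg\bX]$. Then $V=\frac12[1+(\lambda_1+\lambda_2-1)^2]$, and for every $\veps\in(0,1)$ the region $\mathcal L(\br,D_1,D_2,\veps)$ equals
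\begin{equation}\label{eq:region}
\Big\{(L_0,L_1,L_2)\in\R^3:\ L_0+\lambda_1L_1+\lambda_2L_2\ge\sqrt V\,\Q^{-1}(\veps),\quad L_j\ge0\text{ whenever }R_j=0\Big\}.
\end{equation}
\end{theorem}

We deduce the theorem from the following two bounds, proved in Sections~\ref{sec:ach} and~\ref{sec:converse}.

\begin{proposition}\label{prop:bounds}
Let $R_1,R_2\ge0$ and $R_0=F(\Sigma,R_1,R_2)>0$, and take $\blam$ and $V$ from Lemma~\ref{lem:kkt} and~\eqref{eq:V}. Let $(L_0,L_1,L_2)\in\R^3$ and $\ell:=L_0+\lambda_1L_1+\lambda_2L_2$.
\begin{enumerate}[(a)]
\item If $L_j\ge0$ whenever $R_j=0$, then some sequence of codes satisfies~\eqref{eq:rates} and $\limsup_n\veps_n\le\Q(\ell/\sqrt V)$.
\item Every sequence of codes satisfying~\eqref{eq:rates} has $\liminf_n\veps_n\ge\Q(\ell/\sqrt V)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:first}, $\Rmin=F$, so $R_0=F(\Sigma,R_1,R_2)>0$. Lemma~\ref{lem:kkt}(iii) gives differentiability and shows that the constants in the theorem are those of Proposition~\ref{prop:bounds}. The formula for $V$ is~\eqref{eq:V}. The first condition in~\eqref{eq:region} is equivalent to $\Q(\ell/\sqrt V)\le\veps$, so it is necessary by part~(b). The second is necessary because $M_j\ge1$. Together they are sufficient by part~(a), and they define a closed set.
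\end{proof}

In~\cite{zy} the weights are introduced as the partial derivatives of $\Upsilon_\rho$. They agree with ours, because both arguments in~\eqref{eq:yu} are positive at a boundary rate tuple with $R_0>0$. Indeed, suppose that $R_j\ge\frac12\log(\Sigma_{jj}/D_j)$. Then $R_j>0$, and $a_j\ge\Sigma_{jj}>N_{jj}$ by Lemma~\ref{lem:kkt}(ii). A small decrease of $R_j$ keeps $N$ feasible and leaves $F$ unchanged, so $\br$ is not a boundary rate tuple.

\section{Achievability Proof}
\label{sec:ach}

This section proves Proposition~\ref{prop:bounds}(a).

\subsection{Preliminary Definitions and Lemmas}

Write $\bX=\bW+\bZ$, where $\bW\sim P_{\bW}:=\calN(0,K)$ and $\bZ\sim\calN(0,N)$ are independent. The vector $\bW$ takes values in the range of $K$. For every $\bx$, its posterior law is
\begin{equation}\label{eq:posterior}
P_{\bW|\bX=\bx}(d\bw)=\frac{\varphi_N(\bx-\bw)}{\varphi_\Sigma(\bx)}\,P_{\bW}(d\bw).
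\end{equation}
Let $(\bX_i,\bW_i,\bZ_i)_{i\ge1}$ be independent copies of $(\bX,\bW,\bZ)$, and put $\bS_n(\bz^n):=n^{-1/2}\sum_{i=1}^n\bu(\bz_i)$.

The following lemma replaces the shell covering lemma of~\cite{zy}. It concerns most source blocks rather than all points of a shell, which is why a qualitative limit theorem suffices.

\begin{lemma}\label{lem:window}
Let $\calO\subset\R^2$ be nonempty and open, and let $\pi_n:=\Pr\{\bS_n(\bZ^n)\in\calO\mid\bX^n\}$. Then $\Pr\{\pi_n<1/n\}\to0$.
\end{lemma}

\begin{proof}
We first show that $\Gamma:=\E[\cov(\bu(\bZ)\mid\bX)]$ is positive definite. Suppose that $c^\T\Gamma c=0$, and put $C=\diag(c_1/N_{11},c_2/N_{22})$. For almost every $\bx$, the variable $(\bx-\bW)^\T C(\bx-\bW)$ is almost surely constant under the posterior. The density in~\eqref{eq:posterior} is positive, so the same holds under $P_{\bW}$. Under $P_{\bW}$, its covariance with $\bW$ is $-2KC\bx$, since odd moments vanish. Hence $KC\bx=0$ for almost every $\bx$, that is, $KC=0$. The diagonal entries give $K_{jj}c_j=0$, so $c=0$ by Lemma~\ref{lem:kkt}(ii).

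Put $\bm\mu(\bx):=\E[\bu(\bZ)\mid\bX=\bx]$ and $\mm_n:=n^{-1/2}\sum_{i=1}^n\bm\mu(\bX_i)$. Given the source sequence, the vectors $\bu(\bZ_i)-\bm\mu(\bX_i)$ are independent and centered. By the strong law of large numbers, for almost every source sequence their average conditional covariance tends to $\Gamma$ and their average conditional third absolute moment stays bounded. For each such sequence, Lyapunov's central limit theorem shows that the conditional law of $\bS_n(\bZ^n)-\mm_n$ converges weakly to $\calN(0,\Gamma)$.

Fix $b>0$. By compactness, there is a finite family of open discs such that each translate $\calO-\mm$ with $\norm{\mm}\le b$ contains one of them. Each disc has positive measure under $\calN(0,\Gamma)$. Thus, almost surely, for all large $n$ the inequality $\norm{\mm_n}\le b$ implies $\pi_n\ge1/n$. Since $\E[\bm\mu(\bX)]=\E[\bu(\bZ)]=0$, Chebyshev's inequality gives
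\begin{equation*}
\limsup_{n\to\infty}\Pr\{\pi_n<1/n\}\le\sup_n\Pr\{\norm{\mm_n}>b\}\le\frac{\E\norm{\bm\mu(\bX)}^2}{b^2}.
\end{equation*}
Letting $b\to\infty$ proves the lemma.
\end{proof}

The private messages need only a standard spherical cap estimate, of the kind used for covering balls~\cite{rogers}. It is proved in Appendix~\ref{app:cap}.

\begin{lemma}\label{lem:cap}
For $0<s\le t$, there is a random vector $U\in\R^n$ such that
\begin{equation*}
\Pr\{\norm{z-U}\le s\}\ge\frac{(s/t)^n}{2n+2}\qquad\text{whenever }\norm z\le t.
\end{equation*}
\end{lemma}

\subsection{Coding Scheme}

Put $r_j:=R_j+L_j/\sqrt n$ for $j=0,1,2$. By hypothesis, these rates are nonnegative for large $n$. Set
\begin{equation}\label{eq:sizes}
M_0:=\lceil e^{nr_0}\rceil,\qquad M_j:=\lceil n^2e^{nr_j}\rceil\quad(j=1,2).
\end{equation}
These sizes satisfy~\eqref{eq:rates}. Fix $\delta>0$, and let $\calO:=(L_1-\delta,L_1)\times(L_2-\delta,L_2)$.

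\subsubsection{Codebook Generation}
Draw $M_0$ common codewords in $\R^{2\times n}$ from $P_{\bW}^n$. For each $j$, draw $M_j$ private codewords from the law in Lemma~\ref{lem:cap} with $s=\sqrt{nD_j}$ and $t=t_j:=\sqrt{nD_j}\,e^{r_j}$. All draws are independent.

\subsubsection{Encoding and Decoding}
Call $\bw^n$ \emph{good} for $\bx^n$ if $\bS_n(\bx^n-\bw^n)\in\calO$. The residuals of a good codeword satisfy
\begin{equation}\label{eq:residual}
\norm{x_j^n-w_j^n}^2\le nN_{jj}\Big(1+\frac{2L_j}{\sqrt n}\Big)\le na_je^{2L_j/\sqrt n}=t_j^2.
\end{equation}
The common message is the index of the first good common codeword $\bw^n$. Private message $j$ is the index of the first codeword in private codebook $j$ within distance $\sqrt{nD_j}$ of $x_j^n-w_j^n$. If any of these codewords does not exist, all three messages equal $1$. Decoder $j$ adds its private codeword to row $j$ of the common codeword. Both distortion constraints are met whenever all three codewords exist.

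\subsection{Final Steps}

Let $p_n$ be the probability, given $\bX^n$, that one common codeword is good. Changing measure by~\eqref{eq:posterior} and applying~\eqref{eq:identity} to each column gives
\begin{align}
p_n&=\E\Big[e^{-J_n+\sqrt n\ip{\blam}{\bS_n(\bZ^n)}}\,\one\{\bS_n(\bZ^n)\in\calO\}\,\Big|\,\bX^n\Big]\notag\\
&\ge\pi_n\exp\Big\{-J_n+\sqrt n\sum_{j=1}^2\lambda_j(L_j-\delta)\Big\}.
\end{align}
Put $\delta':=(1+\lambda_1+\lambda_2)\delta$. If $J_n\le nR_0+\sqrt n(\ell-\delta')$ and $\pi_n\ge1/n$, then $M_0p_n\ge e^{\delta\sqrt n}/n$. In that case, the probability that no common codeword is good is $(1-p_n)^{M_0}\le\exp(-e^{\delta\sqrt n}/n)$.

Now condition on the source and on a common codebook containing a good codeword. By~\eqref{eq:residual} and Lemma~\ref{lem:cap}, each codeword in private codebook $j$ is close enough with probability at least $e^{-nr_j}/(2n+2)$. All $M_j$ of them fail with probability at most $\exp(-n^2/(2n+2))$.

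Averaging over the codebooks, we obtain a deterministic code with
\begin{equation}
\veps_n\le\Pr\{J_n>nR_0+\sqrt n(\ell-\delta')\}+\Pr\{\pi_n<1/n\}+\exp\Big(-\frac{e^{\delta\sqrt n}}{n}\Big)+2\exp\Big(-\frac{n^2}{2n+2}\Big).
\end{equation}
By~\eqref{eq:clt} and Lemma~\ref{lem:window}, the right side tends to $\Q((\ell-\delta')/\sqrt V)$. Let $\veps_n^*$ be the infimum of $\veps_n$ over codes with the sizes~\eqref{eq:sizes}. These sizes do not depend on $\delta$, so letting $\delta\downarrow0$ gives $\limsup_n\veps_n^*\le\Q(\ell/\sqrt V)$. Choosing codes with $\veps_n\le\veps_n^*+1/n$ proves Proposition~\ref{prop:bounds}(a).

\section{Converse Proof}
\label{sec:converse}

This section proves Proposition~\ref{prop:bounds}(b). We use the two-function form of Gaussian hypercontractivity~\cite{nelson,neveu}, proved in Appendix~\ref{app:nelson}.

\begin{lemma}\label{lem:nelson}
Let $\bZ^n$ have i.i.d.\ $\calN(0,N)$ columns, and suppose that $\Theta=\diag(\lambda_1/N_{11},\lambda_2/N_{22})$ satisfies $0\preceq\Theta\preceq N^{-1}$. Then, for all bounded measurable $h_1,h_2:\R^n\to[0,\infty)$,
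\begin{equation*}
\E\big[h_1(Z_1^n)^{\lambda_1}h_2(Z_2^n)^{\lambda_2}\big]\le\big(\E[h_1(Z_1^n)]\big)^{\lambda_1}\big(\E[h_2(Z_2^n)]\big)^{\lambda_2}.
\end{equation*}
\end{lemma}

The hypothesis holds for our $N$ and $\blam$, because $N^{-1}-\Theta=\Lambda\succeq0$.

Fix a code and a value $m_0$ of the common message. Let $A_j\subset\R^n$ be the union of the $M_j$ closed balls of radius $\sqrt{nD_j}$ centered at the outputs that decoder $j$ can produce from $m_0$. Each ball has volume at most $(2\pi eD_j)^{n/2}$, since the Gaussian density with the same center and covariance $D_jI_n$ is at least $(2\pi eD_j)^{-n/2}$ on it. Define the bounded functions
\begin{equation*}
h_j(z):=\one\{z\in A_j\}\exp\Big(\frac{\norm z^2}{2N_{jj}}-\frac n2\Big).
\end{equation*}
Their means satisfy
\begin{equation*}
\E[h_j(Z_j^n)]=\frac{\vol(A_j)}{(2\pi eN_{jj})^{n/2}}\le M_j\Big(\frac{D_j}{N_{jj}}\Big)^{n/2}.
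\end{equation*}
If $\lambda_j>0$, the right side equals $M_je^{-nR_j}$ by Lemma~\ref{lem:kkt}(i).

At $\bw=0$, identity~\eqref{eq:identity} reads $\varphi_\Sigma(\bx)e^{\jmath(\bx)}=\varphi_N(\bx)e^{\ip{\blam}{\bu(\bx)}}$. Applying it to each column and then using Lemma~\ref{lem:nelson}, we get
\begin{equation}
\E\big[e^{J_n}\one\{X_1^n\in A_1,\ X_2^n\in A_2\}\big]\le\E\big[h_1(Z_1^n)^{\lambda_1}h_2(Z_2^n)^{\lambda_2}\big]\le\prod_{j=1}^2(M_je^{-nR_j})^{\lambda_j}.
\end{equation}
Outside $\mathcal E_n$, the event on the left occurs for at least one $m_0$. Summing over $m_0$ and applying Markov's inequality gives, for every $\tau\in\R$,
\begin{equation}\label{eq:oneshot}
\veps_n\ge\Pr\{J_n>\tau\}-e^{-\tau}M_0\prod_{j=1}^2(M_je^{-nR_j})^{\lambda_j}.
\end{equation}

Now let a sequence of codes satisfy~\eqref{eq:rates}, and take $\tau=nR_0+\sqrt n(\ell+\delta)$ with $\delta>0$. The subtracted term in~\eqref{eq:oneshot} is at most $e^{-\delta\sqrt n+o(\sqrt n)}$. Hence $\liminf_n\veps_n\ge\Q((\ell+\delta)/\sqrt V)$ by~\eqref{eq:clt}. Letting $\delta\downarrow0$ proves Proposition~\ref{prop:bounds}(b).

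\section{Conclusion}
\label{sec:conclusion}

We derived the second-order region of Zhou and Yu from identity~\eqref{eq:identity}. Evaluated at a random codeword, the identity gives achievability. Evaluated at zero, it turns hypercontractivity into the matching converse. The proof also shows that an i.i.d.\ common codebook with the first-order optimal distribution is second-order optimal, so only the encoder's selection rule has to account for $(L_1,L_2)$.

As in~\cite{zy}, the common rate is positive throughout. At zero common rate we have $K=0$ and Lemma~\ref{lem:window} fails, so that case needs a different argument. We also do not recover the covering of every point of a covariance shell, which the theorem does not require.

\appendices

\section{Proof of Lemma~\ref{lem:kkt}}
\label{app:kkt}

We use two facts from convex analysis~\cite[Theorems~23.4 and~25.1]{rockafellar}. A finite convex function on an open convex subset of a Euclidean space has a subgradient at every point, and it is differentiable wherever the subgradient is unique.

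For $\Sigma'\succ0$ and $a'\in(0,\infty)^2$, let
\begin{equation*}
G(\Sigma',a'):=\min\{-\log|N'|:\ 0\prec N'\preceq\Sigma',\ N'_{11}\le a'_1,\ N'_{22}\le a'_2\}.
\end{equation*}
The objective is convex and the constraints are jointly convex in $(N',\Sigma',a')$, so $G$ is a finite convex function. Let $(-\Lambda,-\theta)$ be any subgradient of $G$ at $(\Sigma,a)$. Put $\Theta=\diag(\theta_1,\theta_2)$, $\lambda_j=\theta_jN_{jj}$ and $s_j=a_j-N_{jj}$.

\emph{Proof of (i).} Take any $N'\succ0$, $K'\succeq0$ and $s'\in[0,\infty)^2$. Then $N'$ is feasible for $\Sigma'=N'+K'$ and $a'_j=N'_{jj}+s'_j$, so
\begin{equation*}
-\log|N'|\ge G(\Sigma',a')\ge-\log|N|-\ip{\Lambda}{\Sigma'-\Sigma}-\ip{\theta}{a'-a}.
\end{equation*}
In other words, $(N',K',s')=(N,K,s)$ minimizes
\begin{equation*}
\big[-\log|N'|+\ip{\Lambda+\Theta}{N'}\big]+\ip{\Lambda}{K'}+\ip{\theta}{s'}.
\end{equation*}
The three terms are minimized separately. The first gives $N^{-1}=\Lambda+\Theta$. The second gives $\Lambda\succeq0$ and $\tr(\Lambda K)=0$, and hence $\Lambda K=0$. The third gives $\theta_j\ge0$ and $\theta_js_j=0$.

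\emph{Proof of (ii).} By (i),
\begin{equation}\label{eq:NK}
N^{-1}K=\Theta K.
\end{equation}
Suppose that $K_{22}=0$. Since $K\succeq0$ and $K\ne0$, we have $K=\diag(k,0)$ with $k>0$. The $(2,1)$ entry of~\eqref{eq:NK} shows that $N^{-1}$ is diagonal. Then $\Sigma=N+K$ is diagonal, contrary to $\Sigma_{12}>0$. The case $K_{11}=0$ is symmetric.

\emph{Proof of (iii).} By~\eqref{eq:NK} and (ii), $\theta_j=(N^{-1}K)_{jj}/K_{jj}$. This determines $\Theta$ and $\Lambda=N^{-1}-\Theta$. The subgradient is therefore unique, and $G$ is differentiable at $(\Sigma,a)$. Since $F=\frac12\log|\Sigma|+\frac12G$ and $da_j/dR_j=2a_j$, we obtain $\nabla_\Sigma F=\frac12(\Sigma^{-1}-\Lambda)$ and $\partial F/\partial R_j=-\theta_ja_j=-\lambda_j$.

\emph{Proof of (iv).} By (i), $2\bg\Sigma=I-\Lambda\Sigma=I-\Lambda N=\Theta N$, which has trace $\lambda_1+\lambda_2$. The matrix $\Lambda$ is singular, because $\Lambda K=0$ and $K\neq0$. Hence one eigenvalue of $I-\Lambda N$ is $1$, and the other is $\lambda_1+\lambda_2-1$.\hfill$\square$

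\section{Proof of Lemma~\ref{lem:cap}}
\label{app:cap}

Put $d=\sqrt{t^2-s^2}$. Let $\xi$ be uniform on the unit sphere of $\R^{n+1}$, and let $U$ consist of the first $n$ coordinates of $d\xi$. Given $\norm z\le t$, append one coordinate to $z$ to obtain $\tilde z\in\R^{n+1}$ with $\norm{\tilde z}=t$. On the cap $\{\ip{\tilde z}{\xi}\ge d\}$,
\begin{equation*}
\norm{z-U}^2\le\norm{\tilde z-d\xi}^2\le t^2-2d^2+d^2=s^2.
\end{equation*}
Let $\omega_n$ be the volume of the unit ball of $\R^n$. The cap projects orthogonally onto a ball of radius $s/t$ in $\tilde z^\perp$, so its area is at least $\omega_n(s/t)^n$. The unit ball of $\R^{n+1}$ lies in a cylinder of volume $2\omega_n$, so the whole sphere has area $(n+1)\omega_{n+1}\le(2n+2)\omega_n$. The ratio of the two areas gives the bound.\hfill$\square$

\section{Proof of Lemma~\ref{lem:nelson}}
\label{app:nelson}

We follow Neveu~\cite{neveu}. By adding a constant to $h_j$ and letting it decrease to zero, we may assume that $h_j$ is bounded away from zero. Let $B(t)\in\R^{2\times n}$, $0\le t\le1$, have as its columns independent Brownian motions with covariance $tN$. Denote its rows by $B_1(t),B_2(t)$ and its filtration by $\mathcal F_t$. Then $B(1)$ has the law of $\bZ^n$.

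Consider the martingales
\begin{equation*}
H_j(t):=\E[h_j(B_j(1))\mid\mathcal F_t]=v_j(t,B_j(t)),\qquad v_j(t,z):=\E[h_j(z+\sqrt{1-t}\,Z_j^n)].
\end{equation*}
For $t<1$, the function $v_j$ is smooth and positive, and $dH_j=H_j\ip{b_j}{dB_j}/N_{jj}$ with $b_j:=N_{jj}\nabla_z\log v_j(t,B_j(t))$. By It\^o's formula, the drift of $\Pi:=H_1^{\lambda_1}H_2^{\lambda_2}$ is
\begin{equation*}
\frac\Pi2\Big[\sum_{j,k}\frac{\lambda_j\lambda_kN_{jk}}{N_{jj}N_{kk}}\ip{b_j}{b_k}-\sum_j\frac{\lambda_j}{N_{jj}}\norm{b_j}^2\Big]=\frac\Pi2\sum_{j,k}(\Theta N\Theta-\Theta)_{jk}\ip{b_j}{b_k}.
\end{equation*}
The matrix $A=N^{1/2}\Theta N^{1/2}$ satisfies $0\preceq A\preceq I$. Hence $A^2\preceq A$, that is, $\Theta N\Theta\preceq\Theta$, and the drift is nonpositive. Being bounded, $\Pi$ is a supermartingale on $[0,1)$. Martingale convergence gives $H_j(t)\to h_j(B_j(1))$ as $t\uparrow1$. Thus $\E[\Pi(1)]\le\Pi(0)$, which is the claim.\hfill$\square$

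\section{Proof of Lemma~\ref{lem:first}}
\label{app:first}

Put $R_0=F(\Sigma,R_1,R_2)$. If $R_0=0$, the minimizer in~\eqref{eq:program} is $\Sigma$, so $R_j\ge\frac12\log(\Sigma_{jj}/D_j)$. By the point-to-point theorem~\cite{shannon}, any rate above $\frac12\log(\Sigma_{jj}/D_j)$ suffices to reproduce $X_j^n$ with vanishing excess-distortion probability. Since $\calR$ is closed, $\Rmin=0$.

Suppose that $R_0>0$, and let $\delta>0$. Proposition~\ref{prop:bounds}(a), with $L_1=L_2=0$ and $L_0$ arbitrarily large, shows that the infimum of $\veps_n$ over codes with $\log M_j\le n(R_j+\delta)$, $j=0,1,2$, tends to zero. Letting $\delta\downarrow0$ gives $(R_0,R_1,R_2)\in\calR$, so $\Rmin\le R_0$.

For the reverse inequality, take $\tau=n(R_0-\delta)$ in~\eqref{eq:oneshot}. Then $\Pr\{J_n>\tau\}\to1$ by the law of large numbers. Since $\delta$ is arbitrary, every first-order achievable tuple $(R_0',R_1',R_2')$ satisfies
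\begin{equation*}
R_0'+\lambda_1(R_1'-R_1)+\lambda_2(R_2'-R_2)\ge R_0.
\end{equation*}
This closed half-space therefore contains $\calR$. Taking $R_j'=R_j$ for $j=1,2$ gives $\Rmin\ge R_0$.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{shannon}
C.~E. Shannon, ``Coding theorems for a discrete source with a fidelity criterion,'' \emph{IRE Conv. Rec.}, vol.~7, pt.~4, pp.~142--163, 1959.

\bibitem{ik}
A.~Ingber and Y.~Kochman, ``The dispersion of lossy source coding,'' in \emph{Proc. Data Compression Conf.}, 2011, pp.~53--62.

\bibitem{kv}
V.~Kostina and S.~Verd\'u, ``Fixed-length lossy compression in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~6, pp.~3309--3338, 2012.

\bibitem{gw}
R.~M. Gray and A.~D. Wyner, ``Source coding for a simple network,'' \emph{Bell Syst. Tech. J.}, vol.~53, no.~9, pp.~1681--1721, 1974.

\bibitem{watanabe}
S.~Watanabe, ``Second-order region for Gray--Wyner network,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~2, pp.~1006--1018, 2017.

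\bibitem{ztm}
L.~Zhou, V.~Y.~F. Tan, and M.~Motani, ``Discrete lossy Gray--Wyner revisited: Second-order asymptotics, large and moderate deviations,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~3, pp.~1766--1791, 2017.

\bibitem{chen}
G.~Chen, Y.~Xu, X.~Li, and T.~Song, ``Computing the rate-distortion function of bivariate Gaussian Gray--Wyner networks,'' in \emph{Proc. 13th Int. Conf. Wireless Commun. Signal Process.}, 2021.

\bibitem{yu}
L.~Yu, ``Gray--Wyner and mutual information regions for doubly symmetric binary sources and Gaussian sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~10, pp.~6251--6268, 2023.

\bibitem{sg}
E.~Sula and M.~Gastpar, ``The Gray--Wyner network and Wyner's common information for Gaussian sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~2, pp.~1369--1384, 2022.

\bibitem{liu}
J.~Liu, T.~A. Courtade, P.~Cuff, and S.~Verd\'u, ``Smoothing Brascamp--Lieb inequalities and strong converses of coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~2, pp.~704--721, 2020.

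\bibitem{zy}
L.~Zhou and L.~Yu, ``Exact second-order asymptotics for the Gaussian Gray--Wyner problem,'' arXiv:2610.38306, 2026.

\bibitem{cao}
D.~Cao, ``Second-order image characterization with distortion and secrecy,'' arXiv:2610.09472, 2026.

\bibitem{xl}
J.-J. Xiao and Z.-Q. Luo, ``Compression of correlated Gaussian sources under individual distortion criteria,'' in \emph{Proc. 43rd Allerton Conf. Commun., Control, Comput.}, 2005.

\bibitem{yz}
E.-H. Yang and Z.~Zhang, ``On the redundancy of lossy source coding with abstract alphabets,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~4, pp.~1092--1110, 1999.

\bibitem{kont}
I.~Kontoyiannis, ``Pointwise redundancy in lossy data compression and universal lossy data compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~1, pp.~136--152, 2000.

\bibitem{csiszar}
I.~Csisz\'ar, ``On an extremum problem of information theory,'' \emph{Studia Sci. Math. Hungar.}, vol.~9, pp.~57--71, 1974.

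\bibitem{nelson}
E.~Nelson, ``The free Markoff field,'' \emph{J. Funct. Anal.}, vol.~12, pp.~211--227, 1973.

\bibitem{cdp}
W.-K. Chen, N.~Dafnis, and G.~Paouris, ``Improved H\"older and reverse H\"older inequalities for Gaussian random vectors,'' \emph{Adv. Math.}, vol.~280, pp.~643--689, 2015.

\bibitem{neveu}
J.~Neveu, ``Sur l'esp\'erance conditionnelle par rapport \`a un mouvement brownien,'' \emph{Ann. Inst. H. Poincar\'e Sect. B}, vol.~12, no.~2, pp.~105--109, 1976.

\bibitem{rogers}
C.~A. Rogers, ``Covering a sphere with spheres,'' \emph{Mathematika}, vol.~10, pp.~157--164, 1963.

\bibitem{rockafellar}
R.~T. Rockafellar, \emph{Convex Analysis}. Princeton, NJ: Princeton Univ. Press, 1970.

\end{thebibliography}
\end{document}
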